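\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\FZ}{\mathrm{FZ}}
\newcommand{\IF}{I^{\mathrm{F}}_g}
\newcommand{\IFZ}{I^{\mathrm{FZ}}_g}
\newcommand{\Coeff}[1]{\mathop{\mathrm{Coeff}}\nolimits_{\left[#1\right]}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
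\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Faber's relations generate the Faber--Zagier ideal]{Without virtual classes: Faber's relations generate the Faber--Zagier ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faber's original relations among the $\kappa$-classes on $\M_g$ come from the fact that a non-zero holomorphic differential cannot have $2g-1$ zeros. We prove that in every genus they generate the same ideal as the Faber--Zagier relations.

One inclusion shows that Faber's method can never give a relation beyond those of Faber and Zagier. In particular, his conjecture that the method produces a Gorenstein ring first fails in genus $24$. The other inclusion gives a proof of the Faber--Zagier relations in the Chow ring that uses only classical intersection theory. Both inclusions are obtained from the residue theorem.
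\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Preface: background and earlier work}

The tautological ring $R^*(\M_g)$ is the subring of the rational Chow ring of the moduli space of smooth curves generated by the classes $\kappa_1,\kappa_2,\dots$. Its study goes back to Mumford~\cite{Mum83}, and the ideal of relations among these generators is still not known.

\subsection{Faber's method}
The first extensive computations are due to Faber~\cite{Fab99}. On the $d$-th fibre power of the universal curve, evaluation of differentials along the universal divisor maps the Hodge bundle $\bE$ to a bundle $\bF_d$ of rank $d$. For $d\geq 2g-1$ this map is injective on every fibre, so $c_j(\bF_d-\bE)=0$ for $j>d-g$. Faber multiplied these Chern classes by arbitrary tautological monomials and pushed the products forward to $\M_g$.

His well known conjectures on the structure of $R^*(\M_g)$ were based on the resulting relations. Parts of them were proved by Looijenga~\cite{Loo95}, Morita~\cite{Mor03}, and Ionel~\cite{Ion05}. Faber also stated a conjecture about the method itself~\cite[Conj.~2]{Fab99}: the quotient by the relations that it produces should be Gorenstein with socle in degree $g-2$.

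\subsection{The Faber--Zagier relations}
Around 2000, Faber and Zagier guessed a closed formula for a family of relations, written in terms of two hypergeometric series. It was proved by Pandharipande and Pixton~\cite{PP21} by virtual localization on the moduli space of stable quotients. Further proofs use Witten's $3$-spin class~\cite{PPZ15} and the equivariant Gromov--Witten theory of $\mathbb{P}^1$~\cite{Jan17}. These two extend the relations to the moduli spaces of stable curves, where they are called the $3$-spin relations.

Faber found by computer that the quotient by the Faber--Zagier relations is Gorenstein for $g\leq 23$, and that in genus $24$ it fails to be so by one relation in degree $12$, see~\cite{Fab13,PP21}. Computations with his own method, and with the methods of Randal-Williams~\cite{RW12} and Yin~\cite{Yin16}, did not produce any further relation. We refer to~\cite{Pan18} for a survey. Recently Pixton proved that $R^*(\M_{25})$ is not Gorenstein~\cite{Pix26}.

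\subsection{Comparison of relations}
Several families of relations have been compared in all genera:
\begin{itemize}
\item The stable quotient relations are equivalent to the Faber--Zagier relations~\cite{PP21}.
\item The relations obtained from cancellation of poles in a generically semi-simple cohomological field theory follow from the $3$-spin relations~\cite{Jan18}.
\item The double ramification relations follow from the $3$-spin relations~\cite{CJ18}.
\end{itemize}
Such statements are not automatic. There is a relation in the cohomology of $\overline{\M}_{2,14}$ that lies outside the span of the $3$-spin relations~\cite{CKPPPS26}.

For Faber's original family, the agreement with the Faber--Zagier relations has been observed in computations, but we know of no proof of either inclusion in the literature. In this paper we prove both.

\section{Introduction}

Fix $g\geq 2$. Let $R\coloneqq\Q[\kappa_1,\kappa_2,\dots]$ be the free polynomial ring with $\deg\kappa_i=i$, and let $R_r$ be its component of degree $r$. We put $\kappa_0\coloneqq 2g-2$ and $\kappa_{-1}\coloneqq 0$. All computations take place in $R$, and no relation is imposed unless we say so. The ideals that we compare are defined over $\Q$, so in the proofs we extend scalars to $\C$ without changing the notation.

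\subsection{The class of a power series}
For $F=\sum_{m\geq -1}F_mt^m$ we write $\{F\}\coloneqq\sum_m F_m\kappa_m$. For a power series $I=I_0+I_1t+\cdots$ with $I_0$ invertible, define
\begin{equation}
\T(I)\coloneqq I_0^{2-2g}\exp\big(-\{\log(I/I_0)\}\big),
\end{equation}
and let $\T_r(I)$ be the component of degree $r$ in the $\kappa$-classes. It is a polynomial in $I_0^{-1},I_1,\dots,I_r$, and we have $\T(II')=\T(I)\T(I')$.

Suppose that $\nu$ is a series in auxiliary formal parameters without constant term, and that $\log(1+\nu)$ has at most a simple pole in $t$. Then we put
\begin{equation}
\T\big(I(1+\nu)\big)\coloneqq\T(I)\exp\big(-\{\log(1+\nu)\}\big).
\end{equation}
This agrees with the first definition when there is no pole. Since $\kappa_{-1}=0$, a factor $e^{c/t}$ with $c$ independent of $t$ does not affect $\T$.

\subsection{Faber's ideal}
Let $\cA_d$ be the commutative $R$-algebra generated by $K_1,\dots,K_d$ and $D_{ij}=D_{ji}$, $1\leq i\neq j\leq d$, subject to
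\begin{equation}\label{eq:diag}
D_{ij}K_i=D_{ij}K_j,\qquad D_{ij}D_{ik}=D_{ij}D_{jk},\qquad D_{ij}^2=-D_{ij}K_i
\end{equation}
for distinct $i,j,k$. These are the standard rules for the relative canonical classes and the diagonals on the $d$-th fibre power of the universal curve.

For a non-empty $B\subseteq\{1,\dots,d\}$ with least element $i$, put $K_B\coloneqq K_i$ and $D_B\coloneqq\prod_{j\in B\setminus\{i\}}D_{ij}$. The monomials $\prod_{B\in P}D_BK_B^{e_B}$, where $P$ is a set partition of $\{1,\dots,d\}$ and $e_B\geq0$, form a basis of $\cA_d$ over $R$, see Lemma~\ref{lem:basis}. The push-forward $\pi_*\colon\cA_d\to R$ is the $R$-linear map given by
\begin{equation}
\pi_*\prod_{B\in P}D_BK_B^{e_B}\coloneqq\prod_{B\in P}\kappa_{e_B-1}.
\end{equation}
The total Chern classes of $\bF_d$ and $\bE$ are computed in~\cite{Fab99} and~\cite{Mum83}:
\begin{equation}\label{eq:chern}
c(\bF_d)=\prod_{i=1}^d\Big(1+K_i-\sum_{j<i}D_{ij}\Big),\qquad
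c(\bE)=\exp\sum_{i\geq1}\frac{B_{2i}}{2i(2i-1)}\kappa_{2i-1},
\end{equation}
where $B_{2i}$ are the Bernoulli numbers. We take these formulas as definitions, and we denote by $c_j(\bF_d-\bE)\in\cA_d$ the component of degree $j$ of $c(\bF_d)/c(\bE)$.

\begin{definition}[Faber's ideal]
The ideal $\IF\subset R$ is generated by the polynomials
\begin{equation}
\pi_*\big(M\cdot c_j(\bF_{2g-1}-\bE)\big),\qquad j\geq g,
\end{equation}
where $M$ runs over all monomials in the $K_i$ and $D_{ij}$.
\end{definition}

\subsection{The Faber--Zagier ideal}
Consider the series
\begin{equation}
A(t)\coloneqq\sum_{m\geq0}\frac{(6m)!}{(3m)!\,(2m)!}t^m,\qquad
B(t)\coloneqq\sum_{m\geq0}\frac{(6m)!}{(3m)!\,(2m)!}\frac{6m+1}{6m-1}t^m,
\end{equation}
and put
\begin{equation}
\Psi(t;p)\coloneqq\Big(1+\sum_{i\geq1}p_{3i}t^i\Big)A(t)+\Big(\sum_{i\geq0}p_{3i+1}t^i\Big)B(t).
\end{equation}
For a partition $\sigma$ with no part congruent to $2$ modulo $3$, let $p^\sigma\coloneqq\prod_ip_{\sigma_i}$ and
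\begin{equation}
\FZ(r,\sigma)\coloneqq\Coeff{p^\sigma}\T_r(\Psi)\in R_r.
\end{equation}
We call $(r,\sigma)$ \emph{admissible} if $3r-g-1-|\sigma|$ is a non-negative even integer.

\begin{definition}[The Faber--Zagier ideal]
The ideal $\IFZ\subset R$ is generated by the polynomials $\FZ(r,\sigma)$ with $(r,\sigma)$ admissible.
\end{definition}

\subsection{The main result}

\begin{theorem}\label{thm:main}
For every $g\geq2$ we have $\IF=\IFZ$.
\end{theorem}

The generators of $\IF$ vanish on $\M_g$ because $\bF_{2g-1}/\bE$ is a vector bundle of rank $g-1$. Our proof of Theorem~\ref{thm:main} uses no geometry of moduli spaces. Hence it yields a proof of the main theorem of~\cite{PP21} whose only geometric inputs are this vector bundle, the rules~\eqref{eq:diag}, and the formulas~\eqref{eq:chern}.

In the other direction, the theorem shows that no choice of monomials $M$ gives the relation that is missing in genus $24$.

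\begin{corollary}\label{cor:24}
The smallest genus in which the quotient of $\Q[\kappa_1,\dots,\kappa_{g-2}]$ by the image of $\IF$ is not Gorenstein with socle in degree $g-2$, that is, in which~\cite[Conj.~2]{Fab99} fails, is $g=24$.
\end{corollary}

\begin{proof}
By Faber's computation reported in~\cite{Fab13,PP21}, the ring $R/\IFZ$ is Gorenstein with socle in degree $g-2$ for $g\leq23$, while for $g=24$ its dimension in degree $12$ exceeds its dimension in degree $10$. Setting $\kappa_i=0$ for $i>g-2$ changes neither statement. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The failure of this conjecture for $g=25$ already follows from~\cite{Pix26}. We do not decide whether the Faber--Zagier relations are \emph{all} relations in $R^*(\M_g)$. Theorem~\ref{thm:main} says that this holds if and only if Faber's method finds all relations.
\end{remark}

The proof rests on one construction. To a function $V$ of one variable and an amplitude $a$ we associate a meromorphic $1$-form $\omega_V(a)$ with coefficients in $R$. Its residues have the following meaning.

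\begin{center}
\begin{tabular}{lll}
\toprule
Point & The residue gives & Reference\\
\midrule
simple zero of $V''$ & Faber--Zagier relations & Prop.~\ref{prop:fold} and~\ref{prop:converse}\\
logarithmic singularity of $V$ & Faber's push-forwards & Prop.~\ref{prop:log}\\
simple zero of $a$ & vanishing in degrees $\geq g$ & Prop.~\ref{prop:high}\\
\bottomrule
\end{tabular}
\end{center}

Several ingredients have precedents. Exponential formulas such as Lemma~\ref{lem:exp} are used in~\cite{Ion05,PP21}. The idea that the local behaviour near a discriminant is governed by the Airy function, and hence by the $3$-spin relations, is due to Janda~\cite{Jan18}, and Sec.~\ref{sec:folds} is an elementary one-variable version of it. The induction in Sec.~\ref{sec:high} is close to the derivations of the vanishing in high degrees from explicit relations in~\cite{CGJZ18,KLLS18}. What we add is the residue formula for Faber's push-forwards, together with the degree count which shows that his relations reach every Faber--Zagier relation.

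\subsection{Organization of the paper}
The form $\omega_V(a)$ is defined in Sec.~\ref{sec:laplace}. We compute its residues at the zeros of $V''$ in Sec.~\ref{sec:folds} and at a logarithmic singularity in Sec.~\ref{sec:log}. Theorem~\ref{thm:main} is proved in Sec.~\ref{sec:proof}. Sec.~\ref{sec:examples} contains computations in genera $3$, $4$, and $5$.

\section{Formal Laplace integrals}\label{sec:laplace}

\subsection{Basic setup}
Let $W(v)$ be a holomorphic germ with a critical point at $v=u$, and assume that $h\coloneqq W''(u)\neq0$. An \emph{amplitude} is a series $a(v,t)=\sum_{m\geq0}a_m(v)t^m$ whose coefficients are holomorphic at $u$. It may depend on formal parameters. Define
\begin{equation}\label{eq:laplace}
\langle a\rangle_W\coloneqq\exp\Big(\frac{t}{2h}\partial_v^2\Big)\bigg[a(v,t)\exp\Big(-\frac1t\sum_{l\geq3}\frac{W^{(l)}(u)}{l!}(v-u)^l\Big)\bigg]\bigg|_{v=u}.
\end{equation}
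This is a power series in $t$ with constant term $a_0(u)$. If $a$ does not depend on $t$, then the coefficient of $t^m$ is $h^{-m}$ times a polynomial in the ratios $W^{(l)}(u)/h$ and the derivatives of $a$ at $u$.

We use three standard properties of this expansion.
\begin{description}
\item[change of variable] If $W(v)=\widetilde W(s(v))+\mathrm{const}$ and $s'(u)\neq0$, then
\begin{equation}\label{eq:L1}
\langle a\rangle_W=s'(u)\,\langle a/s'\rangle_{\widetilde W},\qquad h=s'(u)^2\,\widetilde W''(s(u)).
\end{equation}
\item[integration by parts] We have
\begin{equation}\label{eq:L2}
\langle W'a\rangle_W=t\,\langle\partial_va\rangle_W.
\end{equation}
\item[perturbation] Let $W_\delta$ be a holomorphic family with $W_0=W$, with critical point $u_\delta$ and second derivative $h_\delta$ at this point. Then, as power series in $\delta$,
\begin{equation}\label{eq:L3}
\big\langle a\,e^{-(W_\delta-W)/t}\big\rangle_W=e^{-(W_\delta(u_\delta)-W(u))/t}\,(h/h_\delta)^{1/2}\,\langle a\rangle_{W_\delta}.
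\end{equation}
\end{description}
Indeed, for real data with $h>0$ the series~\eqref{eq:laplace} is the asymptotic expansion as $t\to0^+$ of $(h/2\pi t)^{1/2}\int a\,e^{-(W(v)-W(u))/t}dv$ over a small interval around $u$, and this expansion may be differentiated with respect to parameters. This gives the three properties for real data. Coefficient by coefficient they are identities of rational functions of finitely many Taylor coefficients, so they hold over $\C$.

Applying $\T$ to Eq.~\eqref{eq:L3}, we obtain for $a_0(u)\neq0$
\begin{equation}\label{eq:perturb}
h^{g-1}\,\T\big(\big\langle a\,e^{-(W_\delta-W)/t}\big\rangle_W\big)=h_\delta^{g-1}\,\T\big(\langle a\rangle_{W_\delta}\big).
\end{equation}

\subsection{The form \texorpdfstring{$\omega_V(a)$}{omega}}
Let $V$ be a function whose derivative is meromorphic and non-constant. We regard $u$ as a variable and put
\begin{equation}
y\coloneqq V'(u),\qquad h\coloneqq V''(u).
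\end{equation}
Then $u$ is a critical point of $W(v)=V(v)-yv$, and we abbreviate $\langle a\rangle_W$ to $\langle a\rangle$. The amplitude may depend on $y$, and $\langle a\rangle$ is linear over functions of $y$ and $t$.

\begin{definition}
We put
\begin{equation}
\omega_V(a)\coloneqq h^{g-1}\,\T(\langle a\rangle)\,dy=h^g\,\T(\langle a\rangle)\,du,
\end{equation}
and we denote by $\omega_{V,r}(a)$ its component in $R_r$.
\end{definition}

The form $\omega_{V,r}(a)$ is holomorphic wherever $V'$ and $a$ are holomorphic and neither $h$ nor $a_0$ vanishes. A simple zero of $h$ is called a \emph{fold}.

\section{Residues at folds and the Faber--Zagier relations}\label{sec:folds}

Let $N_{r,0}\subseteq R_r$ be the linear span of all admissible $\FZ(r,\sigma)$. For $j\geq1$, let $N_{r,j}$ be the span of those admissible $\FZ(r,\sigma)$ for which $\sigma$ has a part of size at least $3j$.

\subsection{Reduction to the Airy function}
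Let $u_0$ be a fold and $y_0\coloneqq V'(u_0)$. By the theorem of Chester, Friedman, and Ursell~\cite{CFU57}, there are holomorphic germs $s(v,y)$, $w(y)$, $c(y)$ at $(u_0,y_0)$ such that $s(u_0,y_0)=w(y_0)=0$, $\partial_vs\neq0$, and
\begin{equation}
V(v)-yv=\frac{s^3}{3}-ws+c.
\end{equation}
Applying $\partial_v\partial_y$ at $(u_0,y_0)$ gives $w'(y_0)\neq0$, so $w$ is a local coordinate on the $y$-line. The function $z\coloneqq s(u,V'(u))$ is a local coordinate at $u_0$, and $z^2=w$. Put $\rho\coloneqq\partial_vs(u,V'(u))$, so that $h=2z\rho^2$.

For the phase $s^3/3-z^2s$ at the critical point $s=z$, the coefficient of $t^m$ in $\langle1\rangle$ equals $(6m-1)!!/\big((2m)!\,9^m(2z)^{3m}\big)$. The coefficient of $t^m$ in $\langle s-z\rangle$ is $-12mz/(6m-1)$ times this number. Therefore $\langle1\rangle=\sA$ and $\langle-s\rangle=\sB$ for this phase, where
\begin{equation}
\sA\coloneqq A(\tau),\qquad\sB\coloneqq zB(\tau),\qquad\tau\coloneqq\frac{t}{576z^3}.
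\end{equation}

\begin{lemma}\label{lem:airy}
For every amplitude $a$ at $(u_0,y_0)$ there are $\alpha,\beta\in\C[[w,t]]$ such that
\begin{equation}
\langle a\rangle=\rho\,(\alpha\sA+\beta\sB),
\end{equation}
and $a/\partial_vs\equiv\alpha-\beta s$ modulo $(s^2,w,t)$. If $a_0(u_0)\neq0$, then $\alpha$ is invertible and
\begin{equation}\label{eq:omega-airy}
\omega_V(a)=\frac{dy}{dw}\,(2z)^g\,\T(\alpha\sA+\beta\sB)\,dz.
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:L1}, $\langle a\rangle$ is $\rho$ times the expansion of $a/\partial_vs$ for the cubic phase. Divide with remainder, $a/\partial_vs=\alpha^{(0)}-\beta^{(0)}s+(s^2-w)q$, where $\alpha^{(0)}$ and $\beta^{(0)}$ do not depend on $s$. By Eq.~\eqref{eq:L2} the last term can be replaced by $t\,\partial_sq$. Iterating, we obtain $\alpha$ and $\beta$. Eq.~\eqref{eq:omega-airy} follows, since the powers of $\rho$ in $h^{g-1}$ and in $\T(\langle a\rangle)$ cancel.
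\end{proof}

Write $\alpha=\alpha_0\big(1+\sum_{i\geq1}p_{3i}t^i\big)$ and $\beta=\alpha_0\sum_{i\geq0}p_{3i+1}t^i$ with $\alpha_0,p_m\in\C[[w]]$. Then $\alpha\sA+\beta\sB=\alpha_0\Psi(\tau;\tilde p)$, where $\tilde p_m=576^{\lfloor m/3\rfloor}z^mp_m$. Consequently
\begin{equation}\label{eq:expand}
\omega_{V,r}(a)=\frac{dy}{dw}\,\alpha_0^{2-2g}\sum_\sigma C_{r,\sigma}\,\FZ(r,\sigma)\,p^\sigma\,z^{g-3r+|\sigma|}\,dz,
\end{equation}
with non-zero rational constants $C_{r,\sigma}$. The sum runs over all $\sigma$, admissible or not, and it converges $z$-adically.

\subsection{Every residue is a Faber--Zagier relation}

\begin{proposition}\label{prop:fold}
Let $u_0$ be a fold, and let $a$ be an amplitude with $a_0(u_0)\neq0$.

(1) The residue $\Res_{u=u_0}\omega_{V,r}(a)$ lies in $N_{r,0}$.

(2) If $a$ depends on a formal parameter $\epsilon$, and $\partial_\epsilon a$ is divisible by $t^j$, then the coefficient of $\epsilon$ in this residue lies in $N_{r,j}$.

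Both statements hold coefficientwise in any further formal parameters.
\end{proposition}

\begin{proof}
In Eq.~\eqref{eq:expand} the factors $dy/dw$, $\alpha_0$, and $p^\sigma$ are power series in $z^2$. So the term of $\sigma$ contributes to the residue only if $g-3r+|\sigma|+2k=-1$ for some $k\geq0$, that is, only if $(r,\sigma)$ is admissible. This proves (1), and also (2) for $j=0$. For $j\geq1$, the series $\alpha_0$ and $p_m$ with $m<3j$ do not depend on $\epsilon$, which proves (2).
\end{proof}

\subsection{Every Faber--Zagier relation is a combination of residues}
Let $b(v,y)$ be a holomorphic germ with $b(u_0,y_0)=0$ and $\partial_vb(u_0,y_0)\neq0$. Introduce formal parameters $\xi_i$, $i\geq1$, and $\eta_i$, $i\geq0$. For a monomial $\mu$ in these parameters put
\begin{equation}\label{eq:omega-mu}
\omega_{r,\mu}\coloneqq\Coeff{\mu}\ \omega_{V,r}\Big(1+\sum_{i\geq1}\xi_it^i+b\sum_{i\geq0}\eta_it^i\Big).
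\end{equation}
We use three gradings of such monomials:
\begin{equation}
\begin{aligned}
|\xi_i|&=3i,&\qquad\wt\xi_i&=2i,&\qquad\hgt\xi_i&=i,\\
|\eta_i|&=3i+1,&\wt\eta_i&=2i+1,&\hgt\eta_i&=i.
\end{aligned}
\end{equation}
Thus $|\mu|=\wt\mu+\hgt\mu$.

\begin{proposition}\label{prop:converse}
(1) The order of $\omega_{r,\mu}$ at $u_0$ is at least $g-3r+|\mu|$.

(2) For every $j\geq0$, the space $N_{r,j}$ is contained in the span of the residues $\Res_{u=u_0}F\,\omega_{r,\mu}$ with $F\in\C[[w]]$ and $\hgt\mu\geq j$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:airy} we have $\langle1\rangle=\rho(\alpha_1\sA+\beta_1\sB)$ and $\langle b\rangle=\rho(\alpha_2\sA+\beta_2\sB)$, where $\alpha_1$ and $\beta_2$ are invertible and $\alpha_2\in(w,t)$. Since $w=z^2$ and $t=576z^3\tau$, the series $\langle1\rangle$ is a unit of $\C[[z,\tau]]$ and $\langle b\rangle\in z\,\C[[z,\tau]]$. So, in the variable $\tau$, the parameter $\xi_i$ comes with a factor $z^{3i}$ and $\eta_i$ comes with a factor $z^{3i+1}$. Returning from $\tau$ to $t$ multiplies $\T_r$ by $(576z^3)^{-r}$, and $h^g$ has order $g$. This proves (1).

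The matrix with rows $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ is invertible over $\C[[w,t]]$. Let now $p_m$ be independent formal parameters. Then there are $\alpha',\beta'\in\C[[w,t,p]]$, with $\alpha'$ invertible, such that
\begin{equation}\label{eq:inverse}
\alpha'\langle1\rangle+\beta'\langle b\rangle=\rho\bigg(\Big(1+\sum_{i\geq1}p_{3i}t^i\Big)\sA+\Big(\sum_{i\geq0}p_{3i+1}t^i\Big)\sB\bigg).
\end{equation}
The coefficients of $t^i$ in $\alpha'$ and $\beta'$ involve only the $p_m$ with $m\leq3i+1$. Write $\alpha'=\alpha'_0(1+\sum_{i\geq1}\xi_it^i)$ and $\beta'=\alpha'_0\sum_{i\geq0}\eta_it^i$. This specializes $\xi_i$ and $\eta_i$ to series in $w$ and $p$. Apply $h^g\,\T_r(\cdot)\,du$ to both sides of Eq.~\eqref{eq:inverse}. We obtain
\begin{equation}
(\alpha'_0)^{2-2g}\sum_\mu\mu(w,p)\,\omega_{r,\mu}=\frac{dy}{dw}\sum_\sigma C_{r,\sigma}\,\FZ(r,\sigma)\,p^\sigma z^{g-3r+|\sigma|}\,dz,
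\end{equation}
where the sum on the left converges $z$-adically by (1).

Let $(r,\sigma)$ be admissible, with $3r-g-1-|\sigma|=2k$. Multiply by $w^k\,dw/dy$, extract the coefficient of $p^\sigma$, and take the residue. This expresses $\FZ(r,\sigma)$ as a finite sum of residues of the required form. If $j\geq1$, the parameters $p_m$ with $m\geq3j$ enter the left hand side only through the $\xi_i$ and $\eta_i$ with $i\geq j$. Hence, if $\sigma$ has such a part, only monomials with $\hgt\mu\geq j$ contribute.
\end{proof}

\section{Residues at a logarithmic point and Faber's relations}\label{sec:log}

\subsection{The algebra of diagonals}
For a set partition $P$ of $\{1,\dots,d\}$, let $\mathrm{res}_P\colon\cA_d\to R[t_B:B\in P]$ be the homomorphism of $R$-algebras that sends $K_i$ to $t_B$ for $i\in B$, sends $D_{ij}$ to $-t_B$ for $i,j\in B$, and sends $D_{ij}$ to $0$ if $i$ and $j$ lie in different blocks. This assignment respects the relations~\eqref{eq:diag}.

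\begin{lemma}\label{lem:basis}
The monomials $\prod_{B\in P}D_BK_B^{e_B}$ form a basis of $\cA_d$ over $R$. The coefficients of an element in this basis are determined by its images under all the maps $\mathrm{res}_P$, by a triangular system of equations.
\end{lemma}

\begin{proof}
Given a monomial, let $P$ be the partition into connected components of the graph formed by its factors $D_{ij}$. By Eq.~\eqref{eq:diag}, the product over a spanning tree of a block $B$ equals $D_B$, and every further $K_i$ or $D_{ij}$ in this block acts on $D_B$ as $K_B$ or $-K_B$, respectively. So the monomials span. Moreover, $\mathrm{res}_P\prod_{B\in P'}D_B$ vanishes unless $P'$ refines $P$, and for $P'=P$ it equals $\prod_B(-t_B)^{|B|-1}$. This gives the triangularity and the linear independence.
\end{proof}

For a parameter $\lambda$ we have
\begin{equation}\label{eq:res-chern}
\mathrm{res}_P\sum_j\lambda^{d-j}c_j(\bF_d)=\prod_{B\in P}\prod_{i=1}^{|B|}(\lambda+it_B).
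\end{equation}
In particular, $c(\bF_d)$ is invariant under permutations of $\{1,\dots,d\}$.

The next observation is already in~\cite{Fab99}.

\begin{lemma}\label{lem:large-d}
If $d\geq2g-1$, $j>d-g$, and $M\in\cA_d$, then $\pi_*(M\,c_j(\bF_d-\bE))\in\IF$.
\end{lemma}

\begin{proof}
The class $c(\bF_d)$ is the product of $c(\bF_{2g-1})$ and a polynomial of degree $d-2g+1$. So $c_j(\bF_d-\bE)$ is an $\cA_d$-linear combination of the classes $c_i(\bF_{2g-1}-\bE)$ with $i\geq g$. The map $\pi_*$ factors through the $\cA_{d-1}$-linear map $\cA_d\to\cA_{d-1}$ that sends $\gamma K_d^e$ to $\gamma\kappa_{e-1}$ and $\gamma D_{id}$ to $\gamma$, for $\gamma\in\cA_{d-1}$. Apply this $d-2g+1$ times.
\end{proof}

\subsection{The exponential formula}
Let $m(v,t)=\sum_{l\geq1}m_l(t)v^l/l!$ with $m_l\in\C[[t]]$. Define
\begin{equation}
M_d\coloneqq\sum_P\prod_{B\in P}D_B\,m_{|B|}(K_B),\qquad e^{-m(v,t)/t}\eqqcolon\sum_{d\geq0}F_d(t)v^d,
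\end{equation}
where the first sum is over all set partitions of $\{1,\dots,d\}$.

\begin{lemma}\label{lem:exp}
Put $\Phi\coloneqq\sum_{d\geq0}x^dF_d(t)\prod_{i=1}^d(\lambda+it)$. Then $\log\Phi$ has at most a simple pole in $t$, and
\begin{equation}
\sum_{d\geq0}\frac{x^d}{d!}\sum_j\lambda^{d-j}\,\pi_*\big(M_d\,c_j(\bF_d)\big)=\T(\Phi).
\end{equation}
\end{lemma}

\begin{proof}
Each coefficient of this identity involves finitely many coefficients of $m$, so we may assume that the $m_l$ are polynomials. The exponential formula for set partitions gives
\begin{equation}\label{eq:res-M}
\mathrm{res}_P\,M_d=\prod_{B\in P}|B|!\,(-t_B)^{|B|}F_{|B|}(t_B).
\end{equation}
Define Laurent polynomials $m'_l(t)$ by $\Phi=\exp\big(-t^{-1}\sum_lm'_l(t)x^l/l!\big)$, and let $M'_d\coloneqq M_d\sum_j\lambda^{d-j}c_j(\bF_d)$. By Eq.~\eqref{eq:res-chern}, $\mathrm{res}_PM'_d$ is given by the right hand side of Eq.~\eqref{eq:res-M} with $F_l$ replaced by the coefficient of $x^l$ in $\Phi$. Therefore the products $\prod_{B\in P}m'_{|B|}(K_B)$ solve the triangular system of Lemma~\ref{lem:basis} for $M'_d$. The solution is unique also among Laurent polynomials. Hence the $m'_l$ are polynomials, and $M'_d=\sum_P\prod_BD_B\,m'_{|B|}(K_B)$. A second application of the exponential formula gives
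\[
\sum_d\frac{x^d}{d!}\,\pi_*M'_d=\exp\sum_l\frac{x^l}{l!}\{m'_l(t)/t\}=\T(\Phi).\qedhere
\]
\end{proof}

\subsection{The residue formula}
The products $\prod_{i=1}^d(\lambda+it)$ are the moments of a gamma distribution. This turns $\Phi$ into a Laplace integral.

\begin{proposition}\label{prop:log}
Let $f$ be a polynomial with $f(0)=0$, and let $a(v,t)$ be an amplitude at $v=0$, independent of $y$ and $\lambda$, with $a(0,t)=1$. For $\lambda\neq0$ put
\begin{equation}
V\coloneqq f(v)-\lambda\log v,\qquad m\coloneqq f(v)-t\log a(v,t).
\end{equation}
Then for every $d\geq0$
\begin{equation}\label{eq:log}
\Res_{u=0}\,(-y)^{d-2g+1}\omega_V(a)=\frac1{d!}\sum_j\lambda^{d-g+1-j}\,\pi_*\big(M_d\,c_j(\bF_d-\bE)\big).
\end{equation}
\end{proposition}

\begin{proof}
The phase $W_0=v-\lambda\log v$ has the critical point $v=\lambda$, with second derivative $1/\lambda$. By Stirling's formula and the functional equation of the gamma function,
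\begin{equation}
\langle v^d\rangle_{W_0}=S\prod_{i=1}^d(\lambda+it),\qquad S\coloneqq\exp\sum_{i\geq1}\frac{B_{2i}}{2i(2i-1)}\Big(\frac t\lambda\Big)^{2i-1}.
\end{equation}
Since $e^{-m/t}=ae^{-f/t}$, it follows that $\langle a(xv,t)e^{-f(xv)/t}\rangle_{W_0}=S\Phi$. By Eq.~\eqref{eq:chern}, $\T(S)=\sum_i\lambda^{-i}c_i(-\bE)$. So, by Lemma~\ref{lem:exp}, the right hand side of Eq.~\eqref{eq:log} is the coefficient of $x^d$ in $\lambda^{1-g}\T(S\Phi)$.

Now apply Eq.~\eqref{eq:perturb} to the family $W_x\coloneqq W_0+f(xv)$. Up to an additive constant, $W_x(v)=V(xv)+(xv)/x$. Thus, if $v_x=\lambda+O(x)$ is the critical point of $W_x$, then $u\coloneqq xv_x$ satisfies $y=V'(u)=-1/x$, and $W_x''(v_x)=x^2h$. Together with Eq.~\eqref{eq:L1} this gives
\begin{equation}
\lambda^{1-g}\,\T(S\Phi)=x^{2g-2}h^{g-1}\,\T(\langle a\rangle).
\end{equation}
Finally, $x$ is a local coordinate at $u=0$, and $x^{2g-3-d}\,dx=(-y)^{d-2g+1}dy$.
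\end{proof}

The non-positive powers of $\lambda$ in Eq.~\eqref{eq:log} are exactly those with $j>d-g$. Lemma~\ref{lem:large-d} therefore has the following consequence.

\begin{corollary}\label{cor:log}
In the setting of Prop.~\ref{prop:log}, for every $k\geq0$ the residue $\Res_{u=0}y^k\omega_{V,r}(a)$ is a Laurent polynomial in $\lambda$, and its coefficients at non-positive powers of $\lambda$ lie in $\IF$.
\end{corollary}

\section{Proofs of the two inclusions}\label{sec:proof}

\subsection{Faber's relations are Faber--Zagier relations}

\begin{proposition}\label{prop:first}
We have $\IF\subseteq\IFZ$.
\end{proposition}

\begin{proof}
Fix $r$ and put $d=2g-1$. Let $m(v,t)$ be a complex polynomial with $m(0,t)=0$, and put $f\coloneqq m(v,0)$ and $a\coloneqq e^{-(m-f)/t}$. The coefficients of $a$ are entire functions, and $a_0$ has no zeros. Let $V=f-\lambda\log v$, so that $h=f''(u)+\lambda/u^2$.

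Assume that $f''(0)\neq0$. Choose a closed disc around $u=0$ on which $u^2f''(u)$ is the square of a coordinate. For small $\lambda$, the integral
\[
J(\lambda)\coloneqq\frac1{2\pi i}\oint\omega_{V,r}(a)
\]
over its boundary depends holomorphically on $\lambda$. We have $J(0)=0$, since for $\lambda=0$ the integrand is holomorphic on the disc. For small $\lambda\neq0$, the poles in the disc are $u=0$ and two folds. By Prop.~\ref{prop:fold},
\[
\Res_{u=0}\omega_{V,r}(a)\equiv J(\lambda)\pmod{N_{r,0}}.
\]
Comparing the non-positive powers of $\lambda$ in Eq.~\eqref{eq:log}, we see that for $j\geq g$ the component of degree $r$ of $\pi_*(M_d\,c_j(\bF_d-\bE))$ lies in $N_{r,0}$.

Write $m_l(t)=\sum_em_{l,e}t^e$. The component above is a polynomial in the $m_{l,e}$ that takes values in $N_{r,0}$ whenever $m_{2,0}\neq0$. So all its coefficients lie in $N_{r,0}$. Let $M=\prod_BD_BK_B^{e_B}$ be a basis monomial. Since $c(\bF_d)$ is symmetric, the coefficient of $\prod_Bm_{|B|,e_B}$ in $\pi_*(M_d\,c_j(\bF_d-\bE))$ is a positive multiple of $\pi_*(M\,c_j(\bF_d-\bE))$. As $r$ is arbitrary, the proposition follows.
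\end{proof}

\subsection{The converse in low degrees}

\begin{proposition}\label{prop:low}
If $j\geq\max(0,r-g)$, then $N_{r,j}\subseteq\IF$. In particular, all Faber--Zagier relations of degree $r\leq g$ lie in $\IF$.
\end{proposition}

For the proof we make the specific choice
\begin{equation}\label{eq:hermite}
V=-\frac{v^2}2-\lambda\log v,\qquad y=-u-\frac\lambda u,\qquad h=\frac\lambda{u^2}-1,\qquad b=v+\frac y2,
\end{equation}
and we define $\omega_{r,\mu}$ by Eq.~\eqref{eq:omega-mu}. It is a rational form in $u$ with poles only at $0$, $\infty$, and $u^2=\lambda$. For $\lambda=1$ the folds are $u=\pm1$, and $b$ satisfies the assumptions of Prop.~\ref{prop:converse} at $u_0=1$, $y_0=-2$.

\begin{lemma}\label{lem:hermite}
Let $k\geq0$ be such that $k+\wt\mu$ is odd and at most $2r-1$. Then, for $\lambda=1$, the residue $\Res_{u=1}y^k\omega_{r,\mu}$ lies in $\IF$.
\end{lemma}

\begin{proof}
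Consider the scaling
\[
(v,u,y,t,\lambda,\xi_i,\eta_i)\mapsto(cv,\,cu,\,cy,\,c^2t,\,c^2\lambda,\,c^{-2i}\xi_i,\,c^{-2i-1}\eta_i),\qquad c\in\C^*.
\]
It preserves $h$, the amplitude in Eq.~\eqref{eq:omega-mu}, and its expansion~\eqref{eq:laplace}. Hence $y^k\omega_{r,\mu}$ is homogeneous of degree
\[
e\coloneqq k+\wt\mu+1-2r
\]
for the grading $\deg u=1$, $\deg\lambda=2$. By assumption $e$ is even and $e\leq0$. Taking $c=-1$, we see that the residues at the two folds are equal. Moreover, the residues at $0$ and at $\infty$ are constant multiples of $\lambda^{e/2}$.

The residue at $\infty$ is an integral over a large circle. It is holomorphic at $\lambda=0$, and it vanishes there, because for $\lambda=0$ the form is polynomial in $u$. Since $e\leq0$, this residue is zero.

To treat the residue at $0$, put $\xi(t)=\sum\xi_it^i$ and $\eta(t)=\sum\eta_it^i$, and write the amplitude as
\[
1+\xi+b\eta=\Big(1+\xi+\frac{y\eta}{2}\Big)(1+v\eta'),\qquad\eta'\coloneqq\frac{\eta}{1+\xi+y\eta/2}.
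\]
Since $\T$ is multiplicative, $\omega_{r,\mu}$ is a finite $R[y]$-linear combination of homogeneous components of coefficients of $\omega_V(1+v\sum_i\eta'_it^i)$, where the $\eta'_i$ are now independent parameters. As $e\leq0$, Cor.~\ref{cor:log} shows that the residue of $y^k\omega_{r,\mu}$ at $0$ lies in $\IF$. The residue theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:low}]
Put $\lambda=1$. By Prop.~\ref{prop:converse}(2), it suffices to show that $\Res_{u=1}F\omega_{r,\mu}\in\IF$ for all $F\in\C[[w]]$ and all $\mu$ with $\hgt\mu\geq r-g$. Let
\[
n\coloneqq\Big\lfloor\frac{3r-g-1-|\mu|}{2}\Big\rfloor.
\]
By Prop.~\ref{prop:converse}(1), the residue vanishes if $n<0$, and otherwise it depends only on $F$ modulo $w^{n+1}$.

Choose $k_0\in\{0,1\}$ so that $k_0+\wt\mu$ is odd. Since $y_0\neq0$, the function $y^2-y_0^2$ is a local coordinate at $y_0$. So the powers $y^k$ with $k=k_0,k_0+2,\dots,k_0+2n$ span $\C[[w]]/(w^{n+1})$. For each of them,
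\[
k+\wt\mu\leq1+2n+\wt\mu\leq3r-g-\hgt\mu\leq2r.
\]
The left hand side is odd, so it is at most $2r-1$, and Lemma~\ref{lem:hermite} applies.
\end{proof}

\subsection{The converse in high degrees}\label{sec:high}

\begin{proposition}\label{prop:high}
For every $r\geq g$ we have $R_r\subseteq\IF$.
\end{proposition}

Throughout this subsection $r\geq g$ and $j\coloneqq r-g$. Let $n\geq2$, or else let $n=1$ and $r=g$. For polynomials $q_1,\dots,q_{n-1}$ and formal parameters $\epsilon_1,\dots,\epsilon_{n-1}$ consider the amplitude
\begin{equation}
a\coloneqq v+\epsilon_1t^jq_1(v)+\sum_{i=2}^{n-1}\epsilon_iq_i(v).
\end{equation}
For $n=1$ this means $a=v$. Let $\langle\cdot\rangle_0$ be the expansion for $V=v^2/2$. In this case $y=u$, $h=1$, and $\langle q\rangle_0=\exp(t\partial_y^2/2)\,q(y)$.

\begin{lemma}\label{lem:gauss}
For every polynomial $f$,
\begin{equation}\label{eq:gauss}
\Coeff{\delta\epsilon_1\cdots\epsilon_{n-1}}\ \Res_{y=0}\ \T_r\big(\langle a\,e^{\delta f/t}\rangle_0\big)\,dy\ \in\ \IF.
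\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $V$, let $\Theta_V$ be the coefficient of $\epsilon_1\cdots\epsilon_{n-1}$ in $\omega_{V,r}(a)$. By the remark after Eq.~\eqref{eq:laplace}, it is homogeneous of degree $g-r+j=0$ in $h$ and its derivatives. More precisely,
\[
\Theta_V=Q\Big(u;\frac{h'}h,\frac{h''}h,\dots\Big)\,du,
\]
where $Q$ is a polynomial in the ratios, with coefficients in $R_r[u,u^{-1}]$, that does not depend on $V$.

Let $V$ range over the polynomials of degree at most $L$ with $V''(0)\neq0$, and put $\widetilde V\coloneqq V+v^N$. The ratios for $\widetilde V$ agree with those for $V$ to high order at $0$, and with those for $v^N$ to high order at $\infty$. So, for $N$ large in terms of $L$ and $Q$,
\[
\Res_{u=0}\Theta_{\widetilde V}=\Res_{u=0}\Theta_V,\qquad\Res_{u=\infty}\Theta_{\widetilde V}=\Res_{u=\infty}\Theta_{v^N}.
\]
For generic $V$ all zeros of $\widetilde V''$ are simple. They are different from $0$, and they are the only other poles of $\Theta_{\widetilde V}$. By Prop.~\ref{prop:fold} the residues at these folds lie in $N_{r,j}$, and $N_{r,j}\subseteq\IF$ by Prop.~\ref{prop:low}. Hence the class of $\Res_{u=0}\Theta_V$ modulo $\IF$ is the same for all generic $V$, and by continuity for all $V$ in our range.

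Take $V=v^2/2-\delta f$ and differentiate at $\delta=0$. For small $\delta$ the residue can be computed as an integral over the fixed circle $|y|=1$. By Eq.~\eqref{eq:perturb}, applied at fixed $y$, the derivative is the expression~\eqref{eq:gauss}.
\end{proof}

The expression~\eqref{eq:gauss} is linear in each of $f,q_1,\dots,q_{n-1}$. So we may substitute for them exponentials $e^{kv}$, viewed as power series in $k$. We use
\begin{equation}
\langle q(v)e^{kv}\rangle_0=e^{ky+k^2t/2}\,\langle q(v+kt)\rangle_0,\qquad
e^{k^2t/2}=\sum_{l\geq0}\gamma_l(k)t^l,\qquad\gamma_l(k)\coloneqq\frac{k^{2l}}{2^ll!}.
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $\kappa_g\in\IF$. For $r>g$ we have $3\kappa_1\kappa_{r-1}-4(g^2-1)\kappa_r\in\IF$.
\end{lemma}

\begin{proof}
For $r=g$ take $n=1$ and $f=e^{kv}$. Then~\eqref{eq:gauss} equals
\[
-\kappa_g\Res_{y=0}y^{2-2g}e^{ky}\Big(\gamma_{g+1}(k)+\frac ky\gamma_g(k)\Big)dy.
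\]
The residue is a sum of two positive multiples of $k^{4g-1}$. This proves the first claim.

For $r>g$ take $n=2$, $f=v^3$, and $q_1=e^{kv}$. We have $\langle v^4\rangle_0=y^4+6ty^2+3t^2$ and $\langle(v+kt)^3\rangle_0=(y+kt)^3+3t(y+kt)$. Hence~\eqref{eq:gauss} is the component of degree $r$ of
\begin{multline*}
\Res_{y=0}y^{1-2g}e^{ky}\bigg[\big\{t^je^{k^2t/2}\big\}\Big(6\kappa_0y+\frac{3\kappa_1}y\Big)\\
-\Big\{t^je^{k^2t/2}\Big(3ky^2-3y+3t\Big(k^2y+k-\frac1y\Big)+k^3t^2\Big)\Big\}\bigg]dy.
\end{multline*}
This component is a monomial in $k$, so we set $k=1$, and we divide by $\gamma_g(1)/(2g-3)!$. The coefficient of $\kappa_1\kappa_{r-1}$ becomes $6g/((2g-1)(2g-2))$. The coefficient of $\kappa_r$ becomes
\[
6(2g-2)-3(2g-3)+3-6g\Big(1+\frac1{2g-1}\Big)-2g=-\frac{4g(g+1)}{2g-1}.
\]
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:high}]
We use induction on $r\geq g$. Let $\varphi$ be a linear functional on $R_r$ that vanishes on $\IF\cap R_r$. We show by induction on $n$ that $\varphi$ vanishes on all monomials with $n$ factors $\kappa_i$, $i\geq1$. For $n=1$ this follows from Lemma~\ref{lem:kappa}, since for $r>g$ we already know that $\kappa_{r-1}\in\IF$.

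Let $n\geq2$. Apply $\varphi$ to~\eqref{eq:gauss} with $f=e^{k_0v}$ and $q_i=e^{k_iv}$. The coefficient of $\delta\epsilon_1\cdots\epsilon_{n-1}$ in the exponential that defines $\T$ is a sum over set partitions of these $n$ parameters, and each block contributes one factor $\{\cdots\}$. By the induction hypothesis only the partition into singletons survives. Thus
\[
\Res_{y=0}\,y^{-(2g+n-3)}e^{(k_0+\cdots+k_{n-1})y}\Big(P_1+\frac{k_0}yP_0\Big)dy=0,
\]
where, for $s=0,1$,
\[
P_s\coloneqq\sum_{\substack{l_0,\dots,l_{n-1}\geq0\\l_0+\cdots+l_{n-1}=g}}\varphi\big(\kappa_{l_0}\kappa_{j+l_1}\kappa_{l_2}\cdots\kappa_{l_{n-1}}\big)\,\gamma_{l_0+s}(k_0)\prod_{i=1}^{n-1}\gamma_{l_i}(k_i).
\]
Computing the residue and cancelling a power of $k_0+\cdots+k_{n-1}$, we get
\[
(2g+n-3)P_1+k_0(k_0+\cdots+k_{n-1})P_0=0.
\]
Both $P_0$ and $P_1$ are even in $k_1$. The part of this identity that is odd in $k_1$ reads $k_0k_1P_0=0$. So $P_0=0$, which means that $\varphi$ vanishes on every monomial with $n$ factors one of which has index at least $j$.

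If all indices are smaller than $j=r-g$, then removing one factor leaves a monomial whose degree lies strictly between $g$ and $r$. It belongs to $\IF$ by the induction on $r$. This completes both inductions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One inclusion is Prop.~\ref{prop:first}. Conversely, an admissible $\FZ(r,\sigma)$ lies in $\IF$ by Prop.~\ref{prop:low} if $r\leq g$, and by Prop.~\ref{prop:high} if $r>g$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Products of disjoint diagonals}
The choice~\eqref{eq:hermite} with $a=1$ corresponds to $m=-v^2/2$, that is, to the monomials $D_{12}D_{34}\cdots D_{2n-1,2n}$. For $\lambda=1$ and $X\coloneqq x^2/2$, the series of Lemma~\ref{lem:exp} is
\begin{equation}
\Phi=\sum_{n\geq0}\frac{X^n}{n!\,t^n}\prod_{i=1}^{2n}(1+it)\eqqcolon\exp\sum_{n\geq1}\frac{G_n(t)}{nt}X^n.
\end{equation}
Its hypergeometric differential equation gives $G_1=1+3t+2t^2$ and
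\begin{equation}
G_{n+1}=\big(4+(4n+6)t\big)G_n+4\sum_{i=1}^{n-1}G_iG_{n-i}.
\end{equation}
Modulo $t^4$ we find
\begin{align*}
G_2&=4+22t+38t^2+20t^3,&G_4&=112+1304t+5968t^2+13280t^3,\\
G_3&=20+168t+512t^2+660t^3,&G_5&=672+10208t+64160t^2+212000t^3.
\end{align*}
Lemma~\ref{lem:exp} now reads
\begin{equation}\label{eq:example}
\pi_*\Big(c(\bF_{2n}-\bE)\prod_{i=1}^nD_{2i-1,2i}\Big)=\frac{(-1)^nn!}{c(\bE)}\,\Coeff{X^n}\exp\Big(-\sum_{i\geq1}\frac{X^i}{i}\{G_i/t\}\Big).
\end{equation}

\subsection{Genera three, four, and five}
For $g=3$ there is no admissible pair with $r=1$, so by Prop.~\ref{prop:first} all of Faber's relations of degree $1$ must vanish identically. Indeed, Eq.~\eqref{eq:example} gives
\[
\pi_*\big(D_{12}D_{34}D_{56}\,c_4(\bF_6-\bE)\big)=6\Big(\frac43+56-228+\frac{512}3\Big)\kappa_1=0.
\]

For $g=4$ and for $g=5$ there is exactly one admissible pair with $r=2$. In genus $4$ we obtain
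\begin{align*}
\pi_*\big(D_{12}D_{34}D_{56}D_{78}\,c_6(\bF_8-\bE)\big)&=240\,(3\kappa_1^2-32\kappa_2),\\
\FZ(2,(1))&=6480\,(3\kappa_1^2-32\kappa_2),
\end{align*}
and in genus $5$ we obtain
\begin{align*}
\pi_*\big(D_{12}D_{34}D_{56}D_{78}D_{9,10}\,c_7(\bF_{10}-\bE)\big)&=-\tfrac{1600}3\,(5\kappa_1^2-72\kappa_2),\\
\FZ(2,\emptyset)&=360\,(5\kappa_1^2-72\kappa_2).
\end{align*}
These are the relations $\kappa_1^2=\frac{32}3\kappa_2$ and $\kappa_1^2=\frac{72}5\kappa_2$ of~\cite{Fab99}.

\end{document}
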